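\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CMZV}[2]{\mathsf{CMZV}^{#1}_{#2}}
\newcommand{\MZV}[2]{\mathsf{MZV}^{#1}_{#2}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Cyclotomic iterated integrals without regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ consist of $0$, $\infty$ and the $N$-th roots of unity, with $N\geq 3$. A theorem of Au states that convergent iterated integrals of logarithmic forms on $\mathbb{P}^1-S$, along arbitrary paths between points of $S$, span the same space as the cyclotomic multiple zeta values of level $N$. We give a short proof in which every integral converges. It uses no tangential base points, regularization or monodromy computation, and it works with integer coefficients.
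\end{abstract}

\maketitle

\section{Introduction}

The values of the multiple polylogarithm
$$\Li_{s_1,\dots,s_k}(a_1,\dots,a_k)=\sum_{n_1>\cdots>n_k\geq 1}\frac{a_1^{n_1}\cdots a_k^{n_k}}{n_1^{s_1}\cdots n_k^{s_k}}$$
at $N$-th roots of unity $a_i$, with $(a_1,s_1)\neq(1,1)$, are the \textit{cyclotomic multiple zeta values} (CMZVs) of level $N$ and weight $s_1+\cdots+s_k$. Put $\omega(c)=dz/(z-c)$ and $\omega(\infty)=0$. By the classical integral representation (see \cite{Zhao}), the CMZVs of level $N$ and weight $n$ are, up to sign, the absolutely convergent integrals
\begin{equation}\label{straight}
\int_0^1\omega(c_1)\cdots\omega(c_n)=\int_{1>t_1>\cdots>t_n>0}\ \prod_{i=1}^n\frac{dt_i}{t_i-c_i},\qquad c_i^N\in\{0,1\},\quad c_1\neq 1,\quad c_n\neq 0.
\end{equation}
Their $\mathbb{Q}$-span is denoted by $\CMZV{N}{n}$.

Au \cite{Au} replaces the segment $[0,1]$ by an arbitrary path. For a finite set $S\subset\mathbb{P}^1$, let $W^S_n$ be the $\mathbb{Q}$-span of the integrals
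\begin{equation}\label{general}
\int_\gamma\big(\omega(c_1)-\omega(d_1)\big)\cdots\big(\omega(c_n)-\omega(d_n)\big),\qquad c_i,d_i\in S,\quad \gamma(1)\notin\{c_1,d_1\},\quad\gamma(0)\notin\{c_n,d_n\},
\end{equation}
where $\gamma$ is a path in $\mathbb{P}^1-S$ with both endpoints in $S$. Let $\MZV{S}{n}$ be the sum of the products $W^S_{i_1}\cdots W^S_{i_k}$ with $i_1+\cdots+i_k=n$. This space does not change when $S$ is moved by a M\"obius transformation. Together with the theorem below, this lets Au recognize many polylogarithms at algebraic points as CMZVs; for instance, $\Li_n(\frac{\sqrt5-1}{2})\in\CMZV{5}{n}$.

\subsection{Main result and method}
The purpose of this article is to give an elementary proof of the following result \cite[Theorem~1.2]{Au}. The statement there is over $\mathbb{Q}$; the last sentence is a by-product of our argument.

\begin{theorem}[Main theorem]\label{main}
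Let $N\geq3$, $\mu=e^{2\pi i/N}$ and $S=\{0,\infty,1,\mu,\dots,\mu^{N-1}\}$. Then $\MZV{S}{n}=\CMZV{N}{n}$ for all $n\geq 1$. Moreover, each integral \eqref{general} is a $\mathbb{Z}$-linear combination of CMZVs of level $N$ and weight $n$.
\end{theorem}

The rays through the roots of unity cut the sphere into quadrilaterals with corners $0,\mu^j,\infty,\mu^{j+1}$, and convergent integrals along their sides are CMZVs. One would like to push $\gamma$ onto these sides. The obstacle is that the integrand may have poles at the corners.

However, a quadrilateral has four corners, while $S$ has at least five points. Choose $r\in S$ which is not a corner. Each form in \eqref{general} is a combination of the forms $\omega(c)-\omega(r)$, and each of these has a pole at no more than one corner. We can therefore integrate it along the boundary by \textit{going around the side that avoids its pole}. Different summands take different routes, and no divergence occurs. An induction on the weight turns this observation into a proof.

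\subsection{Earlier work}
The proof in \cite[Sections~2--4]{Au} regularizes generating series of iterated integrals at the punctures and studies their behaviour under M\"obius transformations. It then treats loops, paths in a graph, and weight one separately.

The shortest earlier route that we know uses Deligne's tangential base points \cite{Del} and the description of the fundamental groupoid by Deligne and Goncharov \cite[Section~5]{DG}; see also \cite[Section~2]{Gla} and, for paths between two roots of unity, \cite[Section~2.4]{CF}. There one writes $\gamma$ as a product of dihedral images of $[0,1]$ and small turns around the punctures. The factors diverge, so one must construct regularized integrals and establish their composition and transformation rules. One must also evaluate the turns, check that $\pi i\in\CMZV{N}{1}$, and return to convergent integrals by shuffle regularization. None of these steps is needed below.

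We retain from these works the radial segments and their dihedral symmetry. The zigzag integrals of Lemma~\ref{edge} and their dissection into simplices are Yamamoto's \cite{Yam}, with a larger alphabet. The estimates of Lemma~\ref{growth}, and the practice of determining constants of integration weight by weight, are standard for hyperlogarithms; see \cite[Section~3.3]{Pan}. What appears to be new is the use of the spare point $r$ to avoid regularization.

Section~2 fixes notation, Section~3 treats integrals along a single side, and Section~4 proves the theorem and works out an example.

\section{Preliminaries}

From now on, $N\geq3$ and $S$ are as in Theorem~\ref{main}.

\subsection{Logarithmic forms}
Let $V$ be the group of rational $1$-forms on $\mathbb{P}^1$ with integer residues whose poles are simple and lie in $S$. For $p\in S$, let $V_p\subset V$ consist of the forms with no pole at $p$. For every $\omega\in V$ and $r\in S$,
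\begin{equation}\label{partial}
\omega=\sum_{c\in S-\{r\}}\Res_c(\omega)\,\big(\omega(c)-\omega(r)\big),
\end{equation}
since the two sides have the same residues. The summand indexed by $c$ has no poles outside $\{c,r\}$. Taking $r\notin\{p,q\}$ shows that $V=V_p+V_q$ whenever $p\neq q$.

Let $Z_n$ be the $\mathbb{Z}$-span of the numbers \eqref{straight}, and put $Z_0=\mathbb{Z}$. By \eqref{partial} with $r=\infty$ and multilinearity,
\begin{equation}\label{inZ}
\int_0^1\eta_1\cdots\eta_m\in Z_m\qquad\text{if }\eta_1,\dots,\eta_m\in V,\quad\eta_1\in V_1,\quad\eta_m\in V_0.
\end{equation}

\subsection{Edges, tiles and cusps}
We work on the universal cover $\widetilde X$ of $X=\mathbb{P}^1-S$.
\begin{itemize}
\item An \textit{edge} is a lift of one of the open radial segments $(0,\mu^j)$ or $(\mu^j,\infty)$.
\item A \textit{tile} is a lift of one of the simply connected sectors $\{z\in X: 2\pi j/N\leq\arg z\leq2\pi(j+1)/N\}$.
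\item A \textit{cusp} is a connected component of the preimage of a small punctured disc around a point of $S$. For a cusp $p$, we write $V_p$ for the group attached to the point below it.
\end{itemize}
The two ends of an edge are cusps over distinct points, and every cusp is an end of some edge. A tile has four edges as its sides. They join in a cycle its four corners, which are cusps over $0,\mu^j,\infty,\mu^{j+1}$.

Any two edges are linked by a finite chain of edges in which consecutive members are sides of a common tile. To see this, join them by a path that crosses edges only finitely often.

\subsection{Primitives}
Near a point $c\in S$ we use the coordinate $u=z-c$, or $u=1/z$ if $c=\infty$, and we put $\ell=\big|\log|u|\big|$. Limits and estimates at a cusp are understood as $u\to0$, uniformly on each bounded range of $\arg u$. As usual, paths are piecewise smooth and do not wind infinitely often around their endpoints.\footnote{This includes the paths called regular in \cite[Section~2.3]{Au}. Without some such condition, \eqref{general} need not converge.}

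\begin{lemma}\label{growth}
Let $\theta$ be a holomorphic $1$-form on $\widetilde X$, let $p$ be a cusp, and let $m\geq0$.

(a) If $\theta/du=O(\ell^m/|u|)$ at $p$, then every primitive of $\theta$ is $O(\ell^{m+1})$ at $p$.

(b) If $\theta/du=O(\ell^m)$ at $p$, then exactly one primitive of $\theta$ tends to $0$ at $p$, and it is $O(|u|\,\ell^m)$ there. We denote it by $\int_p^z\theta$.
\end{lemma}
\begin{proof}
Integrate along rays and circular arcs in the coordinate $u$. In (b), $\theta$ is absolutely integrable along each ray. An arc of radius $\rho$ and bounded angle contributes $O(\rho|\log\rho|^m)$, so a primitive has the same limit along all rays.
\end{proof}

Say that a holomorphic function $f$ on $\widetilde X$ has \textit{logarithmic growth} if at each cusp it is $O(\ell^m)$ for some $m$. For such $f$ and for $\omega\in V$, the lemma shows that the primitives of $f\omega$ again have logarithmic growth, and that $\int_p^zf\omega$ exists when $\omega\in V_p$. If $\omega\in V_p\cap V_q$, then $\int_p^zf\omega-\int_q^zf\omega$ is a constant, written $\int_p^qf\omega$.

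\section{Iterated integrals over an edge}

\begin{lemma}\label{edge}
Let $e$ be an edge with ends $p,q$, and let $\eta_1,\dots,\eta_m\in V$. All integrals below are taken along $e$.

(a) If $\eta_1\in V_q$ and $\eta_m\in V_p$, then $\int_p^q\eta_1\cdots\eta_m\in Z_m$.

(b) If $\eta_1\in V_p\cap V_q$, and $\eta_i\in V_{p_i}$ with $p_i\in\{p,q\}$ for $2\leq i\leq m$, then
\begin{equation}\label{zigzag}
\int_p^q\eta_1(t_1)\int_{p_2}^{t_1}\eta_2(t_2)\cdots\int_{p_m}^{t_{m-1}}\eta_m(t_m)\in Z_m.
\end{equation}

(c) $Z_kZ_l\subset Z_{k+l}$ for all $k,l\geq0$.
\end{lemma}
\begin{proof}
One of the maps $t\mapsto\mu^jt$ or $t\mapsto\mu^j/t$ identifies $(0,1)$ with $e$. These maps permute $S$, so they preserve $V$. Exchanging $p$ and $q$ only changes signs and, in (a), reverses the word. Hence we may assume that $p=0$ and $q=1$. Then (a) is \eqref{inZ}.

Up to sign, \eqref{zigzag} is the integral of $\eta_1(t_1)\cdots\eta_m(t_m)$ over the part of $(0,1)^m$ where
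$$t_i<t_{i-1}\ \text{ if }p_i=0,\qquad t_i>t_{i-1}\ \text{ if }p_i=1.$$
Cut this region into simplices according to the order of the variables. On each simplex, the largest variable is $t_1$ or some $t_i$ with $p_i=1$, so its form lies in $V_1$. Likewise, the form of the smallest variable lies in $V_0$. Each piece is therefore an absolutely convergent integral of type \eqref{inZ}. This justifies the use of Fubini's theorem and proves (b).

Part (c) is the shuffle product, obtained by cutting a product of two simplices in the same way.
\end{proof}

\section{Proof of the Main Theorem \ref{main}}

Fix an integral \eqref{general} and write it as $\int_\gamma\omega_n\cdots\omega_1$, numbering the forms in the order in which they are integrated. A lift of $\gamma$ runs from a cusp $a$ to a cusp $b$, and we have $\omega_1\in V_a$ and $\omega_n\in V_b$. Define functions on $\widetilde X$ by
$$F_0=1,\qquad F_k(z)=\int_a^zF_{k-1}\,\omega_k\qquad(1\leq k\leq n).$$
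By Lemma~\ref{growth} and induction, each $F_k$ with $k\geq 1$ exists, is $O(|u|)$ at $a$, and has logarithmic growth. Our integral is the limit $F_n(b)$.

Let $e$ be an edge with ends $p,q$. A \textit{splitting} of $\omega_k$ on $e$ is a decomposition $\omega_k=\alpha+\beta$ with $\alpha\in V_p$ and $\beta\in V_q$. Splittings exist because $V=V_p+V_q$. Comparing derivatives, we see that each splitting determines a constant $C\in\mathbb{C}$ such that
\begin{equation}\label{constant}
F_k(z)=C+\int_p^zF_{k-1}\,\alpha+\int_q^zF_{k-1}\,\beta.
\end{equation}

\begin{proposition}\label{key}
For $1\leq k\leq n$, every edge and every splitting of $\omega_k$ on it, the constant $C$ lies in $Z_k$.
\end{proposition}
\begin{proof}
We use induction on $k$, assuming the claim for all smaller positive indices.

\smallskip
\textit{Step 1: one edge.} We first show that, for every edge with ends $p,q$,
\begin{equation}\label{along}
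\int_p^qF_{k-1}\,\eta\in Z_k\qquad\text{for all }\eta\in V_p\cap V_q.
\end{equation}
Substitute \eqref{constant} for $F_{k-1}$, then for $F_{k-2}$, and so on down to $F_0=1$, always on this edge. By the induction hypothesis, the result is a finite sum of integrals \eqref{zigzag} with $\eta_1=\eta$ and $1\leq m\leq k$, each multiplied by an element of $Z_{k-m}$. So \eqref{along} follows from Lemma~\ref{edge}(b) and (c).

Two splittings $\alpha+\beta=\alpha'+\beta'$ differ by the form $\eta=\alpha-\alpha'=\beta'-\beta\in V_p\cap V_q$, and their constants differ by $\int_p^qF_{k-1}\eta$. Hence the class of $C$ in $\mathbb{C}/Z_k$ depends only on the edge $e$. Call it $C(e)$.

\smallskip
\textit{Step 2: one tile.} Let $e,e'$ be sides of the same tile. Since $|S|=N+2\geq5$, some $r\in S$ lies below none of its corners. By \eqref{partial}, we can write $\omega_k=\sum_c\eta_c$, where each $\eta_c\in V$ has a pole at no more than one corner. For each $c$, choose an end $p_c$ of $e$ and an end $p'_c$ of $e'$ at which $\eta_c$ has no pole. Grouping the $\eta_c$ according to the chosen ends gives a splitting on $e$ and a splitting on $e'$. Subtracting the two formulas \eqref{constant}, we obtain
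$$C(e')-C(e)\equiv\sum_c\int_{p_c}^{p'_c}F_{k-1}\,\eta_c\pmod{Z_k}.$$
A cycle stays connected when one vertex is removed. We can thus walk from $p_c$ to $p'_c$ along the sides of the tile without meeting a pole of $\eta_c$. By \eqref{along}, each side of this walk contributes an element of $Z_k$. Therefore $C(e')=C(e)$. As any two edges are linked through tiles, $C(e)$ is the same for all edges.

\smallskip
\textit{Step 3: the initial edge.} Take an edge $e$ with $p=a$. If $k=1$, the splitting $\omega_1=\omega_1+0$ gives $C=0$. If $k\geq2$, take any splitting and let $z\to a$ along $e$ in \eqref{constant}. This gives
$$C=\int_a^qF_{k-1}\,\beta=\int_a^q\beta\,\omega_{k-1}\cdots\omega_1,$$
which lies in $Z_k$ by Lemma~\ref{edge}(a). So $C(e)=0$ for this edge, and hence for all edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take an edge with $p=b$ and the splitting $\omega_n=\omega_n+0$. Letting $z\to b$ in \eqref{constant} gives $F_n(b)=C$, which lies in $Z_n$ by Proposition~\ref{key}. Thus every integral \eqref{general} belongs to $Z_n$. By Lemma~\ref{edge}(c), it follows that $\MZV{S}{n}\subset\CMZV{N}{n}$. Conversely, \eqref{straight} is the case $\gamma=[0,1]$, $d_1=\cdots=d_n=\infty$ of \eqref{general}.
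\end{proof}

\begin{remark}
The hypothesis $N\geq3$ is what provides the point $r$ in Step~2. It cannot be dropped: for $N\leq2$ all CMZVs are real, whereas $2\pi i\in\MZV{S}{1}$.
\end{remark}

\subsection{An explicit computation}
The following example shows how powers of $\pi i$ arise, although we never turn around a puncture.

\begin{example}
Let $N=4$, and let $\gamma$ be the quarter circle from $1$ to $i$. It lies in the sector with corners $0,1,\infty,i$, and we take $r=-1$. Write $\omega(0)=\eta+\omega(-1)$ with $\eta=\omega(0)-\omega(-1)$. The form $\eta$ must avoid the corner $0$, and $\omega(-1)$ must avoid the corner $\infty$. So, for $f$ of logarithmic growth,
$$\int_\gamma f\,\omega(0)=\int_1^\infty f\eta+\int_\infty^if\eta+\int_1^0f\,\omega(-1)+\int_0^if\,\omega(-1).$$
For $f=1$, the four terms are $\log2$, $\Li_1(i)$, $-\log2$ and $-\Li_1(-i)$. Their sum is $\lambda=\Li_1(i)-\Li_1(-i)$, which is indeed $\pi i/2$.

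Next take $f=F_1$. It equals $\int_1^z\omega(0)$ on the two real sides and $\lambda+\int_i^z\omega(0)$ on the two imaginary sides. The four terms are now
$$-\Li_2(-1),\qquad\Li_2(i)+\lambda\Li_1(i),\qquad-\Li_2(-1),\qquad\Li_2(-i)-\lambda\Li_1(-i).$$
Hence
$$\int_\gamma\omega(0)\,\omega(0)=\Li_2(i)+\Li_2(-i)-2\Li_2(-1)+\lambda^2=-\frac{\pi^2}{24}+\frac{\pi^2}{6}-\frac{\pi^2}{4}=-\frac{\pi^2}{8},$$
in agreement with the direct value $\frac12(\pi i/2)^2$.
\end{example}

\end{document}
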